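# Global BV well-posedness near large steady states of balance laws, and gas flow in nozzles of arbitrary variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Since Liu's work of 1979, the global BV theory of non-resonant balance laws with a spatially integrable source has required the source to be small or dissipative. For gas in a nozzle, this means that the cross-section must have small total variation. We replace this restriction by a necessary and sufficient condition. Near a steady state of any size, small BV perturbations generate a global, uniformly $L^1$-Lipschitz flow if and only if the linearized equation has no outgoing mode in the closed right half-plane. The condition holds for every uniformly subsonic or supersonic steady flow in every absolutely continuous nozzle of finite variation. An example with three junctions shows that the result fails for discontinuous sections.

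## 1. Introduction

### 1.1 Setting

Consider
$$u_t+f(u)_x=g(x,u),\qquad x\in\mathbb R,\quad u\in\Omega\subset\mathbb R^n, \tag{1}$$
with $\Omega$ open. We assume the following throughout.

- The flux $f$ is smooth and strictly hyperbolic, with eigenvalues $\lambda_1<\dots<\lambda_n$ and smooth dual eigenbases $r_i,l_i$. Each field is genuinely nonlinear or linearly degenerate.
- Each $\lambda_i$ has a fixed nonzero sign on $\Omega$.
- The source $g$ is measurable in $x$, and $\|g(x,\cdot)\|_{C^2(\Omega)}\le\omega(x)$ with $\omega\in L^1(\mathbb R)$.
- The function $\bar u(x)$ is a locally absolutely continuous steady solution with values in a compact subset of $\Omega$.

In particular $|\bar u'|\le C\omega$. Neither $\|\omega\|_1$ nor the oscillation of $\bar u$ is assumed small.

### 1.2 Previous results

Liu [L] constructed global BV solutions when the source and the data are small. Amadori, Gosse and Guerra [AGG] obtained a unique $L^1$-Lipschitz semigroup for small $\|\omega\|_1$. Guerra, Marcellini and Schleper [GMS] extended this to unbounded $\omega$.

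Colombo and Marcellini [CM] treated the $p$-system in pipes whose section $a(x)$ has small oscillation and satisfies an explicit bound on $\mathrm{TV}(a)$. Their bound tends to zero as the flow approaches sonic speed. They also presented an example intended to show that a bound on $\mathrm{TV}(a)$ is mandatory. That example varies the pipe, so it leaves open what happens in a given pipe of large variation. The general theorem of Colombo, Guerra and Holle [CGH] allows BV geometries, again of small variation. The theory begun by Dafermos and Hsiao [DH] instead requires a dissipative source.

Two other kinds of result are known for nozzles.

- Compensated compactness gives global isentropic solutions with large data [LW, T, CS, CHY]. It gives no BV bound, uniqueness or continuous dependence.
- Energy methods give stability of large steady flows, including transonic ones, in nozzles of finite length [RXX, OS]. The perturbations must be smooth, and no new shocks form.

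### 1.3 Results

By a *solution* we mean an entropy solution that coincides locally with trajectories of the semigroup of [AGG, GMS]; see Section 2. It is uniquely determined by its initial datum.

The *incoming end* of family $i$ is $-\infty$ if $\lambda_i>0$, and $+\infty$ if $\lambda_i<0$. An *outgoing mode* at $\zeta\in\mathbb C$ is a bounded solution $W\not\equiv0$ of
$$\zeta W+\big(Df(\bar u)W\big)'=D_ug(x,\bar u)W \tag{2}$$
such that each $l_i(\bar u)\cdot W$ tends to zero at the incoming end of family $i$.

**Theorem 1.** *The following are equivalent.*

*(a) There is no outgoing mode with $\operatorname{Re}\zeta\ge0$.*

*(b) There are $\delta_*,L>0$ such that every $u_0\in\bar u+L^1$ with $\mathrm{TV}(u_0-\bar u)\le\delta_*$ has a global solution, and any two such solutions satisfy, for all $t\ge0$,*
$$\mathrm{TV}(u(t)-\bar u)\le L\,\mathrm{TV}(u_0-\bar u),\qquad \|u(t)-v(t)\|_1\le L\|u_0-v_0\|_1. \tag{3}$$

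*If these conditions hold, the solutions form a semigroup on the union of their orbits, uniformly Lipschitz in time and in the data. Moreover*
$$\sup_x\int_0^\infty|u-v|(t,x)\,dt\le L\|u_0-v_0\|_1,$$
*and $u(t)-\bar u\to0$ in $BV(I)$ as $t\to\infty$, for every bounded interval $I$.*

Condition (a) can fail. Take
$$\partial_tu_1-\partial_xu_1=b(x)u_2,\qquad \partial_tu_2+\partial_xu_2=b(x)u_1,\qquad \int b=\pi/2.$$
Then $W=(\cos\int_{-\infty}^xb,\ \sin\int_{-\infty}^xb)$ is an outgoing mode at $\zeta=0$.

For nozzles, however, (a) always holds. With density $\rho$, velocity $U$, section $a(x)$ and external potential $\psi(x)$, the equations are
$$\begin{aligned}
\rho_t+(\rho U)_x&=-\tfrac{a'}a\rho U,\\
(\rho U)_t+(\rho U^2+p)_x&=-\tfrac{a'}a\rho U^2-\rho\psi',\\
E_t+(U(E+p))_x&=-\tfrac{a'}aU(E+p)-\rho U\psi'.
\end{aligned} \tag{4}$$
The *barotropic system* consists of the first two equations, with $p=p(\rho)$ smooth, $p'>0$ and $(\rho p)''>0$. The *full system* consists of all three, for a polytropic ideal gas. Let $c$ denote the sound speed.

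**Theorem 2.** *Let $a,\psi$ be locally absolutely continuous, with $\inf a>0$ and $a',\psi'\in L^1$. Let $\bar u$ be a locally absolutely continuous steady flow with values in a compact subset of $\{\rho>0,\ |U|\ne c\}$. For the full system, require also $p>0$ and $U\neq0$ on this compact set. Then all conclusions of Theorem 1 hold.*

Thus no bound on the variation or oscillation of $a$ is needed, however close the flow is to sonic speed. The constants $\delta_*,L$ depend on the nozzle and on the steady flow. The choice $p=\rho^2/2$ covers shallow water in channels with large variations of width and bottom.

Absolute continuity cannot be replaced by bounded variation. At a jump of $a$, impose continuity of the mass flux and of the Bernoulli function. This is the junction condition induced by smooth sections [CM].

**Theorem 3.** *Let $p=\rho^3/3$ and $\psi=0$. Let $a$ take the successive values $1,9,1,9$, with jumps at $-1,0,1$. The flow linearized at the rest state $(\rho,U)=(1,0)$ is uniformly bounded in $L^1$.*

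*Nevertheless, for all $L,\delta>0$ there are $T>0$ and two solutions on $[0,T]$, smooth in each pipe, such that*
$$\|u(T)-v(T)\|_1>L\|u_0-v_0\|_1.$$
*Their data are compactly supported perturbations of the rest state, of total variation less than $\delta$.*

### 1.4 Method

A Glimm functional adds the absolute values of reflected waves, and so misses their cancellation. We recover this cancellation from the linearized equation.

Section 3 shows that the difference of two entropy solutions satisfies a diagonal transport system with small measure errors. It uses the shock coordinates and ideas of Bressan, Liu and Yang [BLY], together with front tracking that is repeatedly reset to the exact solution.

Low time frequencies are controlled in Section 4 by an Evans function, built with exterior powers as in [AGJ], and by the Paley–Wiener theorem. For high frequencies, Section 5 removes the coupling between families by a corrector of order $-1$, in the spirit of the change of variables in [D]. The BV bound then follows from the $L^1$ estimate by translation in time.

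Constants $C$ may depend on $f,g,\bar u$. They never depend on the final time $T$ or on the small size $\delta$ of the perturbation. For a measure, $\|\cdot\|$ denotes total mass.

## 2. Short-time theory

### 2.1 Quoted results

Parametrize wave curves by the increment of $\lambda_i$ in genuinely nonlinear fields, and by arc length in the others. We use the following results of [AGG] and [GMS, Theorem 1 and Section 3]; see also [B, Chapter 7]. They hold near any fixed state, when $\|\omega\|_1$ and the variation of the data are small.

**(Q1)** Equation (1) generates an $L^1$-Lipschitz semigroup of entropy solutions with finite propagation speed. Its trajectories are uniquely characterized by local integral conditions.

**(Q2)** Put $x_j=jh$ and $\omega_j=\int_{x_j}^{x_{j+1}}\omega$. There are piecewise constant front tracking approximations of accuracy $\varepsilon$, with finitely many jumps of three kinds.

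- *Physical fronts* are shocks, contacts, and rarefaction fronts of size at most $\varepsilon$. Their states lie on the exact wave curves, and their speeds are correct up to $O(\varepsilon)$.
- *Non-physical fronts* have total size at most $\varepsilon$.
- *Zero waves* sit at the points $x_j$ and satisfy
$$f(u^+)-f(u^-)=\int_{x_j}^{x_{j+1}}g(x,u^-)\,dx. \tag{5}$$

An initial jump at $x_j$ emits physical fronts of total strength at most $C$ times the defect in (5). As $\varepsilon\to0$, the approximations converge to semigroups that are Lipschitz uniformly in $h$. As $h\to0$, these converge to the semigroup of (Q1), which is their unique limit point.

**(Q3)** A collision of physical fronts of sizes $\sigma,\sigma'$ changes the total signed size in each family by $O(|\sigma\sigma'|)$. A physical front crossing $x_j$ changes it by $O(\omega_j|\sigma|)$. Non-physical fronts do not change physical sizes.

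### 2.2 Localization and sampling

Let $\hat\lambda$ exceed the moduli of all front speeds. Choose $\ell\le1/4$ and $X_0$ so that the integral of $\omega$ is sufficiently small on every interval of length $4\ell$, and on $\{|x|\ge X_0-1\}$. Set $\tau=\ell/\hat\lambda$.

Any strip of height $\tau$ is then covered by finitely many domains of determinacy, two of them unbounded, in which (Q1)–(Q3) apply to small BV perturbations of $\bar u$. The local solutions agree on overlaps. The front tracking algorithm is local, so it too runs on the whole strip.

In the scheme we take $1/h\in\mathbb N$ and set $g=0$ for $|x|>1/h$. We choose $\varepsilon\le h$ so small that the approximations converge in $L^1_{\rm loc}$ as $h\to0$. In Sections 2 and 3, $o(1)$ refers to this limit, with $T$ fixed.

For a BV function $u(x)$ uniformly close to $\bar u$, define the residual measure
$$\mathcal Ru=\partial_xf(u)-g(\cdot,u).$$
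We have $\partial_x(f(u)-f(\bar u))=\mathcal Ru+O(\omega|u-\bar u|)$, and $f$ is locally invertible. Gronwall's lemma therefore gives, on any open interval $I$,
$$\sup_I|u-\bar u|+\mathrm{TV}(u-\bar u;I)\le C\Big(|\mathcal Ru|(I)+\inf_I|u-\bar u|\Big). \tag{6}$$
If $u-\bar u\in L^1$, then (6) and the same identity show that $\|\mathcal Ru\|$ and $\mathrm{TV}(u-\bar u)$ are comparable.

The discrete Gronwall lemma applies likewise to (5). An approximation that equals $\bar u(-\infty)$ on the far left and has total physical strength $V$ lies within $CV+o(1)$ of $\bar u$.

To *sample* a right-continuous $u\in\bar u+L^1\cap BV$, use the value $u(x_j)$ on $(x_{j-1},x_j)$ for $|x_j|\le1/h$, and $\bar u(\pm\infty)$ further out. The defect in (5) is then
$$\mathcal Ru((x_j,x_{j+1}])+O\big(\omega_j\,\mathrm{TV}(u;[x_j,x_{j+1}])\big).$$
The two end jumps are $o(1)$, and $\max_j\omega_j\to0$. Hence the fronts emitted in a closed interval $I$ have total strength at most $C|\mathcal Ru|(I)+o(1)$.

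### 2.3 Counting waves

Let $\mathcal P$ be the total physical strength *created*. It is the sum, over all events and families, of the positive part of outgoing strength minus incoming strength, including the initial fronts. Let $\mathcal P_0$ be the strength inserted initially or at restarts of the algorithm. Put
$$Z=\sum_{\rm crossings}\omega_j|\sigma|,\qquad \Gamma=\sum_{\rm collisions}|\sigma\sigma'|.$$

The total strength at any time is at most $\mathcal P$. The total strength crossing any vertical line is also at most $\mathcal P$, because each family moves in one direction only.

By (Q3), $\mathcal P\le\mathcal P_0+C(\Gamma+Z)$. Let $Q$ be the usual Glimm potential of approaching physical fronts. Summing its changes gives
$$0\le Q\le-\Gamma+C\mathcal P(\mathcal P_0+\Gamma+Z).$$
Therefore, as long as $\mathcal P$ is small,
$$\mathcal P\le C(\mathcal P_0+Z). \tag{7}$$

The same count applies inside a domain of determinacy, which fronts can only leave. Suppose its base has length $3\ell$ or lies in $\{|x|\ge X_0-\ell\}$. Then $Z\le\mathcal P\sum\omega_j$ with $\sum\omega_j$ small. Induction over the events gives
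$$\mathcal P+Z\le C\mathcal P_0\quad\text{in that domain.} \tag{8}$$

For a solution on $[0,T]$ with values in $\bar u+L^1$, let $[u]_T$ be the least $\delta$ such that
$$\sup_{t\le T}\mathrm{TV}(u(t)-\bar u)\le\delta,\qquad |\partial_tu|\big((0,T)\times I\big)\le\delta|I|\quad\text{for all intervals }I.$$

**Lemma 4.** *There are $\delta_0,C_0>0$ with the following property. If $u_0\in\bar u+L^1$ and $\mathrm{TV}(u_0-\bar u)\le\delta_0$, then the solution exists on $[0,\tau]$ and*
$$[u]_\tau\le C_0\mathrm{TV}(u_0-\bar u),\qquad |\mathcal Ru(t)|(I)\le C_0|\mathcal Ru_0|(I+[-1,1])$$
*for all $t\le\tau$ and all open intervals $I$.*

*Proof.* Sample $u_0$. Cover $I$ by intervals of length $\ell$, and apply (8) above the concentric intervals of length $3\ell$. Sum and let $h\to0$. The jumps of $f(u^h)$ at moving fronts converge weakly to $\mathcal Ru(t)$, which gives the second bound.

The first bound follows from (6) and from the bound on the strength crossing vertical lines. Finally $\partial_tu=-\mathcal Ru$, so $u$ is $L^1$-Lipschitz in time and stays in $\bar u+L^1$. ∎

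## 3. The difference of two solutions

Let $\Lambda(x)=\operatorname{diag}\lambda_i(\bar u(x))$, and let $M(x)$ be the matrix with rows $l_i(\bar u(x))$. The substitution $y=\Lambda Mw$ turns the linearization of (1) into
$$\Lambda^{-1}y_t+y_x=By,\qquad B=M'M^{-1}+M\,D_ug(x,\bar u)\,M^{-1}\Lambda^{-1}. \tag{9}$$
Here $|B|\le C\omega$.

Let $S_i$ denote the $i$-th Hugoniot curve. For nearby states $u,v$, define $q=q(u,v)$ by
$$v=S_n(q_n)\circ\dots\circ S_1(q_1)(u).$$
Let $s_i(u,v)$ be the Rankine–Hugoniot speed of the $i$-th jump, and put $y_i=s_iq_i$. These functions are smooth, and $|q|$, $|y|$ and $|u-v|$ are comparable.

Now let $u,v$ be solutions with $[u]_T,[v]_T\le\delta$. Extend both by $\bar u$ for $t<0$, and set
$$\Pi=(-\infty,T)\times\mathbb R,\qquad d_0=\|u_0-v_0\|_1,\qquad N=\sup_x\int_0^T|u-v|(t,x)\,dt<\infty.$$
By (1), $|\partial_xu|((0,T)\times I)\le C\delta|I|+CT\int_I\omega$, and likewise for $v$. Hence the $x$-marginals of these measures are absolutely continuous, and $u,v$ are continuous in $x$ with values in $L^1(0,T)$.

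**Proposition 5.** *If $\delta$ is small, there are measures $\mu$ and $\nu\ge0$ on $\Pi$ such that*
$$\partial_tq+\partial_xy=By+\mu, \tag{10}$$
$$\partial_t|q_i|+\partial_x(s_i|q_i|)\le C\omega|y|+\nu, \tag{11}$$
$$\|\mu\|+\|\nu\|\le C(d_0+\delta N),\qquad \sup_{t\le T}\|u(t)-v(t)\|_1\le C(d_0+N). \tag{12}$$

The proof has four steps.

### Step 1. Front tracking with resets

Let $I_0=(-X_0-3,X_0+3)$. We have
$$\int_0^T|\mathcal Ru(t)|(I_0)\,dt=|\partial_tu|((0,T)\times I_0)\le C\delta,$$
and similarly for $v$. Put $t_0=0$. By averaging, choose $t_m\in((m-1)\tau/2,m\tau/2)$ for $1\le m\le2T/\tau$ so that
$$\sum_m\big(|\mathcal Ru(t_m)|+|\mathcal Rv(t_m)|\big)(I_0)\le C\delta.$$
These times divide $[0,T]$ into intervals of length at most $\tau$.

Start $u^h$ from the sampling of $u_0$. At each later $t_m$, replace $u^h$ by the sampling of the exact solution $u(t_m)$ on an interval with one endpoint in each component of $\{X_0+1\le|x|\le X_0+2\}$. Then restart the algorithm.

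Inductively, $u^h(t_m-)\to u(t_m)$ in $L^1_{\rm loc}$. The reset therefore changes $u^h$ by $o(1)$ in $L^1$, and the endpoints can be chosen so that the two new jumps are $o(1)$. Outside the reset interval, the restart preserves the existing physical strengths and resolves the non-physical fronts into waves of total strength $o(1)$. Hence $\mathcal P_0\le C\delta+o(1)$.

By (8), crossings in $|x|\le X_0$ between consecutive resets are controlled by the strength inserted at the earlier reset. Crossings elsewhere contribute at most $\mathcal P\sum_{|x_j|>X_0}\omega_j$ to $Z$. This last term is absorbed in (7), by the choice of $X_0$. Thus, for small $h$,
$$\mathcal P\le C\delta,\qquad |u^h-\bar u|\le C\delta\qquad\text{on }[0,T]. \tag{13}$$

The smallness of $\mathcal P$ required in (7) follows by induction on $m$. Indeed, (8) shows that $\mathcal P$ grows by at most a fixed factor during one step, and the argument just given then restores (13).

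Construct $v^h$ in the same way. After arbitrarily small changes of speeds, no moving fronts of $u^h$ and $v^h$ coincide over a time interval. For the rest of the proof, $q,s,y$ are evaluated at $(u^h,v^h)$. Then $q$ has compact support in $x$, and $\|q(0)\|_1\le Cd_0+o(1)$.

### Step 2. Physical fronts

At a jump of speed $\dot x$, write $-$ and $+$ for left and right values. Put
$$F_i^\pm=q_i^\pm(s_i^\pm-\dot x),\qquad J_i=F_i^+-F_i^-,$$
$$E_i=|q_i^+|(s_i^+-\dot x)-|q_i^-|(s_i^--\dot x).$$
The jump contributes $J_i\,dt$ and $E_i\,dt$ to the left sides of (10) and (11).

**Lemma 6.** *At a $k$-front of $v^h$ of size $\sigma$, for every $i$,*
$$|J_i|+(E_i)_+\le C|\sigma|(|F^-|+\varepsilon), \tag{14}$$
$$(F_k^-)_+\le C\Big(\sum_{j\ne k}|F_j^-|+\varepsilon\Big)+|E_k|+|J_k|. \tag{15}$$
*At a $k$-front of $u^h$ the same holds, with $(-F_k^-)_+$ on the left of (15).*

*Proof.* Replace the right state by $S_k(\sigma)(v^-)$, and $\dot x$ by the corresponding Rankine–Hugoniot speed. This changes $F^-$ by $O(\varepsilon)$, and $J,E$ by $O(\varepsilon|\sigma|)$.

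Put $\alpha=q_k^-$ and $b=\sum_{i\ne k}|q_i^-|$. By strict hyperbolicity, $b\le C\sum_{i\ne k}|F_i^-|$. Let $\chi=1$ if field $k$ is genuinely nonlinear, and $\chi=0$ otherwise.

The quantities $J_i$ and $q_k^+-\alpha-\sigma$ are smooth functions of $(u,q^-,\sigma)$, and they vanish when $\sigma=0$. When $b=0$, they also vanish on the lines $\alpha=0$ and $\alpha+\sigma=0$. When $b=\chi=0$, they vanish identically. Dividing by these linear factors gives
$$|q_k^+-\alpha-\sigma|+\sum_i|J_i|\le C|\sigma|\big(b+\chi|\alpha||\alpha+\sigma|\big). \tag{16}$$

When $b=0$, the function $s_k^--\dot x$ vanishes on $\alpha+\sigma=0$, and vanishes identically if $\chi=0$. If $\chi=1$, its linear part is $-(\alpha+\sigma)/2$. Hence
$$F_k^-=-\chi\,\alpha(\alpha+\sigma)\big(\tfrac12+O(\delta)\big)+O(|\alpha|b). \tag{17}$$
Together, (16) and (17) give $|J_i|\le C|\sigma||F^-|$.

For $i\ne k$, the numbers $s_i^\pm-\dot x$ have the same sign, so $|E_i|\le|J_i|$. It remains to treat $i=k$.

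Suppose $q_k^+q_k^-\ge0$. Then $|E_k|\le|J_k|$. Also (16) gives $\alpha(\alpha+\sigma)\ge-Cb$, so $F_k^-\le Cb$ by (17). Both claims follow.

Suppose $q_k^+q_k^-<0$. Then $|\alpha|\le C|\sigma|$. For a rarefaction or a contact, (17) gives $|F_k^-|\le C|\sigma|(\varepsilon+b)$. Since $|E_k|\le2|F_k^-|+|J_k|$, both claims follow.

For a shock, $\sigma<0$ forces $\alpha>0>q_k^+$. Then (16) gives $\alpha+\sigma\le C|\sigma|b$, and (17) gives $F_k^-\ge-C|\sigma|b$. The identity $E_k=-2F_k^--J_k$ now yields (14) and (15).

For a front of $u^h$, write $u=S_1(-q_1)\circ\dots\circ S_n(-q_n)(v)$ and repeat the argument with $-q$. The order of composition was not used. ∎

### Step 3. Zero waves

Summing the Rankine–Hugoniot relations gives
$$f(v)-f(u)=\sum_iy_i\,\tilde r_i(u,v),$$
with $\tilde r_i$ smooth and $\tilde r_i(u,u)=r_i(u)$. Thus $y=\mathcal M(u,v)(f(v)-f(u))$ for a smooth matrix $\mathcal M$ with $\mathcal M(\bar u,\bar u)=M$.

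By (5) and (13), the jumps of $u^h$ and $v^h$ at $x_j$ both equal $\int_{x_j}^{x_{j+1}}\bar u'+O(\delta\omega_j)$ for small $h$. The jump of $\mathcal M$ is therefore $\int_{x_j}^{x_{j+1}}M'+O(\delta\omega_j)$. The jump of $f(v^h)-f(u^h)$ is given by (5). The product rule yields
$$J=\Big(\int_{x_j}^{x_{j+1}}B\Big)y^-+O(\delta\omega_j|y^-|),\qquad |E_i|\le|J_i|\le C\omega_j|y^-|. \tag{18}$$

In the integral over each cell, we may replace $y(t,x_j-)$ by $y(t,x)$ at total cost $CT\max_j\omega_j=o(1)$. In particular,
$$\sum_j\omega_j\int_0^T|y(t,x_j-)|\,dt\le CN+o(1).$$

### Step 4. Summation

Define
$$H=\|q(0)\|_1+\int_0^T\sum_{\rm all\ jumps}\sum_i(|J_i|+|E_i|)\,dt,\qquad \mathcal E=\int_0^T\sum_{\rm physical\ fronts}|\sigma||F^-|\,dt.$$
Non-physical fronts contribute $o(1)$ to $H$, and the resets change $q$ by $o(1)$ in $L^1$. Between resets, $\frac d{dt}\|q_i\|_1=\sum E_i$. Hence $\sup_t\|q(t)\|_1\le CH+o(1)$ and
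$$\int_0^T\sum|E_i|\,dt\le\|q_i(0)\|_1+2\int_0^T\sum(E_i)_+\,dt+o(1).$$
By (14) and (18),
$$H\le C(d_0+N+\mathcal E)+o(1). \tag{19}$$

Fix a family $k$ and one of the two approximations. Let $V(t,x)$ be the total strength of its $k$-fronts to the left of $x$. By (13), $V\le C\delta$. The changes of $V$ at interactions and resets, measured in the supremum norm, sum to at most $2\mathcal P\le C\delta$.

Between events,
$$\frac d{dt}\int Vq_i\,dx=\sum_{\rm all\ jumps}V^+J_i+\sum_{k\text{-fronts}}|\sigma|F_i^-,$$
$$\frac d{dt}\int V|q_i|\,dx=\sum_{\rm all\ jumps}V^+E_i+\sum_{k\text{-fronts}}|\sigma||q_i^-|(s_i^--\dot x).$$
So the time integral of each sum over $k$-fronts has modulus at most $C\delta H+o(1)$.

For $i\ne k$, all terms in the second of these sums have the same sign. This bounds $\int\sum|\sigma||F_i^-|$ by $C\delta H+o(1)$.

For $i=k$, the first identity bounds the signed integral $\int\sum|\sigma|F_k^-$. By (15), the case $i\neq k$, and $|\sigma|\le C\delta$, either its positive or its negative part satisfies the same bound. Hence both parts do. Summing over the families and the two approximations, we obtain
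$$\mathcal E\le C\delta H+o(1).$$

For small $\delta$, this and (19) give
$$H\le C(d_0+N)+o(1),\qquad \mathcal E\le C\delta(d_0+N)+o(1).$$

Now let $h\to0$. The main term in (18) converges weakly to $By$, and the bound on $E_i$ in (18) converges to $C\omega|y|$. The remaining terms in (10), and the positive parts of the remaining terms in (11), have total mass at most $C(d_0+\mathcal E+\delta N)+o(1)$. This includes the jump at $t=0$. Weak compactness of measures proves Proposition 5. ∎

**A normalization.** Multiply $q_i$ and $y_i$ by $\exp(-\int_{-\infty}^xB_{ii})$. These factors are bounded above and below. They preserve the form of (9)–(12) and the notion of outgoing mode. From now on we may therefore assume that **$B$ has zero diagonal**.

## 4. The linear estimate

Write $\bar\gamma_i(x)=1/\lambda_i(\bar u(x))$. On $[-X,X]$, let $x_i^{\rm in}=-X\operatorname{sgn}\lambda_i$ be the incoming endpoint of family $i$.

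**Lemma 7.** *Assume (a). Let $Y\in W^{1,1}((-\infty,T)\times(-X,X))$ vanish for $t<0$ and satisfy $\Lambda^{-1}Y_t+Y_x=BY+G$. If $X$ is sufficiently large, then*
$$\sup_{|x|\le X}\int_0^T|Y(t,x)|\,dt\le C\Big(\|G\|_{L^1}+\sum_i\int_0^T|Y_i(t,x_i^{\rm in})|\,dt\Big), \tag{20}$$
*with $C$ independent of $X$ and $T$.*

*Proof.* **The Evans function.** Let $\Phi(\zeta;x,\xi)$ be the fundamental matrix of
$$Y'=(-\zeta\Lambda^{-1}+B)Y. \tag{21}$$
Expand it in powers of $B$. Each term is an integral, over an ordered simplex, of a product of entries of $B$ times $e^{-\zeta\vartheta}$ with $\vartheta$ real. So each entry of $\Phi$ is the Laplace transform of a compactly supported measure on $\mathbb R$, of mass at most $e^{C\|B\|_1}$.

Let $\mathsf N=\{i:\lambda_i<0\}$. For a set $\mathsf A$ of indices, put $\bar\gamma_{\mathsf A}=\sum_{i\in\mathsf A}\bar\gamma_i$. Define
$$D_X(\zeta)=\exp\Big(\zeta\int_{-X}^X\bar\gamma_{\mathsf N}\Big)\det\Phi_{\mathsf{NN}}(\zeta;X,-X),$$
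where an empty determinant equals $1$.

The exterior product of $|\mathsf N|$ solutions of (21) solves a system of the same form. Its diagonal entries are $-\zeta\bar\gamma_{\mathsf A}$, with $|\mathsf A|=|\mathsf N|$, and its coupling matrix $\tilde B$ has zero diagonal. Thus $D_X-1$ is the sum, over $m\ge2$ and chains $\mathsf N=\mathsf A_0,\mathsf A_1,\dots,\mathsf A_m=\mathsf N$ with consecutive sets distinct, of
$$\int_{-X<\xi_1<\dots<\xi_m<X}e^{-\zeta\vartheta}\prod_{l=1}^m\tilde B_{\mathsf A_l\mathsf A_{l-1}}(\xi_l)\,d\xi,\qquad \vartheta=\sum_{l=1}^{m-1}\int_{\xi_l}^{\xi_{l+1}}(\bar\gamma_{\mathsf A_l}-\bar\gamma_{\mathsf N}).$$

For $\mathsf A\ne\mathsf N$ we have $\bar\gamma_{\mathsf A}>\bar\gamma_{\mathsf N}$. Hence $\vartheta\ge0$ and $\partial\vartheta/\partial\xi_m>0$. Changing variables from $\xi_m$ to $\vartheta$ gives
$$D_X=1+\hat\phi_X,\qquad \phi_X\in L^1(0,\infty),$$
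where the hat denotes the Laplace transform. The terms of order $m$ have mass at most $(C\|B\|_1)^m/m!$, and $\vartheta$ does not depend on $X$. So $\phi_X\to\phi$ in $L^1$ as $X\to\infty$. Put $D=1+\hat\phi$.

**$D$ has no zero with $\operatorname{Re}\zeta\ge0$.** Suppose $D(\zeta)=0$. If $\operatorname{Re}\zeta>0$, Hurwitz's theorem gives zeros $\zeta_X\to\zeta$ of $D_X$. If $\operatorname{Re}\zeta=0$, take $\zeta_X=\zeta$. In both cases the least singular value of $\Phi_{\mathsf{NN}}(\zeta_X;X,-X)$ tends to zero.

We obtain solutions $Y^X$ of (21) at $\zeta_X$ with $\sup_{[-X,X]}|Y^X|=1$ and $Y_i^X(x_i^{\rm in})\to0$. They satisfy
$$Y_i^X(x)=o(1)+\int_{x_i^{\rm in}}^x\exp\Big(-\zeta_X\int_\xi^x\bar\gamma_i\Big)(BY^X)_i(\xi)\,d\xi,$$
and the exponential has modulus at most one. Hence $\int|B||Y^X|$ is bounded below. By Arzelà–Ascoli and dominated convergence, a subsequence converges to a nonzero bounded solution whose components vanish at their incoming ends. This contradicts (a).

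The Paley–Wiener theorem [PW] states that if $\phi\in L^1(0,\infty)$ and $1+\hat\phi$ has no zero in $\operatorname{Re}\zeta\ge0$, then $1+\hat\phi$ is invertible in the Banach algebra $\mathbb C+\widehat{L^1(0,\infty)}$. Inversion is continuous in that algebra. So for large $X$, the function $1/D_X$ is the transform of a measure on $[0,\infty)$ whose mass is bounded independently of $X$.

**The estimate.** Integration along characteristics gives
$$Y_i(t,x)=Y_i\Big(t-\int_{x_i^{\rm in}}^x\bar\gamma_i,\ x_i^{\rm in}\Big)+\int_{x_i^{\rm in}}^x(BY+G)_i\Big(t-\int_\xi^x\bar\gamma_i,\ \xi\Big)d\xi. \tag{22}$$
Extend $G$ and the incoming data by zero for $t>T$. In the norm $\sup_x\int e^{-\beta t}|Y|\,dt$, the integral operator in (22) has norm at most
$$C\sup_x\int|B(\xi)|e^{-\beta|x-\xi|/\hat\lambda}\,d\xi.$$
This is less than one for large $\beta$. So (22) has a unique solution for all times, and by causality it extends $Y$.

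For $\operatorname{Re}\zeta>\beta$,
$$\hat Y(x)=\Phi(x,-X)\hat Y(-X)+\int_{-X}^x\Phi(x,\xi)\hat G(\xi)\,d\xi.$$
Take the components in $\mathsf N$ at $x=X$, and solve for $\hat Y_{\mathsf N}(-X)$ by Cramer's rule. This expresses $\hat Y(x)$ through the data, entries of $\Phi$, a time shift, and $1/D_X$. All these multipliers are transforms of measures of uniformly bounded mass, with supports bounded on the left. Uniqueness of the Laplace transform and Young's inequality give (20). ∎

## 5. The nonlinear estimate

**Proposition 8.** *Assume (a). There are $\delta_1,C>0$ such that, for every $T$ and all solutions with $[u]_T,[v]_T\le\delta_1$,*
$$\sup_{t\le T}\|u(t)-v(t)\|_1+\sup_x\int_0^T|u-v|\,dt\le C\|u_0-v_0\|_1.$$

*Proof.* We use the notation of Section 3. By (12), it suffices to prove $N\le Cd_0$. Put $\gamma_i=1/s_i$, so that $q_i=\gamma_iy_i$. Then
$$|\gamma_i-\bar\gamma_i|\le C\delta,\qquad |\partial_t\gamma_i|\big((-\infty,T)\times I\big)\le C\delta|I|. \tag{23}$$
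Let $\varsigma_i=\operatorname{sgn}\lambda_i$ and define
$$\mathcal T_iw=\varsigma_i\big(\partial_t(\gamma_iw)+\partial_xw\big).$$
The left side of (11) is $\mathcal T_i|y_i|$.

Suppose that $w$ is integrable on $\Pi$, vanishes for $t<0$, and is continuous in $x$ with values in $L^1_t$. Suppose also that $\mathcal T_i|w|\le\mathfrak m$ for a measure $\mathfrak m\ge0$. Integrate from the incoming end. The term at $t=T$ has a favourable sign because $\varsigma_i\gamma_i>0$. We obtain
$$\int_0^T|w(t,x)|\,dt\le\mathfrak m\{(t,\xi):\varsigma_i(\xi-x)\le0\}. \tag{24}$$

**Step 1. Subtracting a corrector.** We claim that, for bounded continuous $z\in BV_{\rm loc}(\Pi)$,
$$\mathcal T_i|y_i-z|\le|\mathcal T_i(y_i-z)|+\nu+|z|\,|\partial_t\gamma_i|. \tag{25}$$

Put $w=y_i-z$. By the BV chain and product rules [AFP, Sections 3.9–3.10], the diffuse part of $\mathcal T_i|w|$ is $\operatorname{sgn}w$ times the diffuse part of $\mathcal T_iw$.

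On the jump set of $(u,v)$, with unit normal $(n_t,n_x)$, put $\beta^\pm=\varsigma_i(n_t\gamma_i^\pm+n_x)$. The densities of $\mathcal T_i|w|$ and $\mathcal T_iw$ are, respectively,
$$\beta^+|w^+|-\beta^-|w^-|\qquad\text{and}\qquad\beta^+w^+-\beta^-w^-.$$
There are three cases.

- If $\beta^+\beta^-\ge0$, the first density is at most the modulus of the second.
- If $\beta^+<0<\beta^-$, the first density is nonpositive.
- If $\beta^-<0<\beta^+$, it is at most $\beta^+|y_i^+|-\beta^-|y_i^-|+|z|(\beta^+-\beta^-)$.

In the last case, (11) bounds the first two terms by $\nu$, since $\omega|y|$ does not charge the jump set. The remaining term is the density of $|z||\partial_t\gamma_i|$. This proves (25).

**Step 2. High frequencies.** For $0<\eta\le1$, define the causal average
$$w^\eta(t,x)=\frac1\eta\int_{-\infty}^te^{-(t-t')/\eta}w(t',x)\,dt'.$$
It does not increase $L^1_t$ norms. By (10),
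$$\eta\,\partial_ty^\eta=y-y^\eta,\qquad \eta\,\partial_xy^\eta=-q+q^\eta+\eta(By+\mu)^\eta. \tag{26}$$

Fix $\theta>0$. The $\bar\gamma_i$ are uniformly separated, so for $i\ne j$ we can choose $K_{ij}\in C_c^1(\mathbb R)$ with
$$\|B_{ij}-K_{ij}(\bar\gamma_i-\bar\gamma_j)\|_1\le\theta.$$
Let $[-X_\theta,X_\theta]$ contain their supports. Put
$$z_i=\eta\sum_{j\ne i}K_{ij}y_j^\eta,\qquad N^\eta=\sup_{|x|\le X_\theta}\int_0^T|y^\eta|\,dt.$$
The function $z_i$ is continuous and locally BV. With $C_\theta$ independent of $\eta$,
$$\|z_i\|_\infty\le C_\theta N,\qquad \sup_x\int_0^T|z_i|\,dt\le C_\theta\eta N.$$

From (10), (26) and $B_{ii}=0$,
$$\begin{aligned}
\varsigma_i\mathcal T_i(y_i-z_i)={}&\sum_{j\ne i}\big(B_{ij}-K_{ij}(\gamma_i-\gamma_j)\big)y_j+\mu_i-z_i\,\partial_t\gamma_i\\
&-\sum_{j\ne i}\Big(K_{ij}(q_j^\eta-\gamma_iy_j^\eta)+\eta K_{ij}'y_j^\eta+\eta K_{ij}(By+\mu)_j^\eta\Big).
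\end{aligned}$$
We bound the masses of these terms using (12) and (23).

- The first sum has mass at most $(C\theta+C_\theta\delta)N$.
- The measure $|z_i||\partial_t\gamma_i|$ has mass at most $C_\theta\delta N$.
- Since $q_j^\eta-\bar\gamma_jy_j^\eta$ has $L^1_t$ norm at most $C\delta N$, the terms $K_{ij}(q_j^\eta-\gamma_iy_j^\eta)$ have mass at most $C_\theta(N^\eta+\delta N)$.
- The remaining terms have mass at most $C_\theta(d_0+\delta N+\eta N)$.

Now (24) and (25) give
$$N\le C\theta N+C_\theta\big(d_0+N^\eta+(\delta+\eta)N\big).$$
Fix $\theta$ small, and then $\eta$ small. For all sufficiently small $\delta$,
$$N\le C_1(d_0+N^\eta). \tag{27}$$

**Step 3. Low frequencies.** The $x$-marginal of $|\partial_xy|$ is absolutely continuous. So $y^\eta$ belongs to $W^{1,1}$ on bounded rectangles. It satisfies
$$\Lambda^{-1}\partial_ty^\eta+\partial_xy^\eta-By^\eta=\mu^\eta+\partial_t(\Lambda^{-1}y-q)^\eta.$$
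On $|x|\le X$, the right side has mass at most $C(d_0+\delta N+\delta XN/\eta)$. By (11) and (24), the incoming traces satisfy
$$\int_0^T|y_i^\eta(t,x_i^{\rm in})|\,dt\le C\Big(d_0+\delta N+N\int_{|x|>X}\omega\Big).$$

For large $X\ge X_\theta$, Lemma 7 therefore gives
$$N^\eta\le C_2\Big(d_0+\delta(1+X/\eta)N+N\int_{|x|>X}\omega\Big),$$
with $C_2$ independent of $X$.

Choose $X$ so that $C_1C_2\int_{|x|>X}\omega\le1/4$. Then choose $\delta_1$ small enough for the earlier steps and so that $C_1C_2\delta_1(1+X/\eta)\le1/4$. Since $N$ is finite, (27) yields $N\le Cd_0$. ∎

## 6. Proof of Theorem 1

### (a) implies (b)

Let $d=\mathrm{TV}(u_0-\bar u)$. Suppose the solution exists on $[0,T]$ with $[u]_T\le\delta_1$. Apply Proposition 8 to $u$ and its time translate $u(\cdot+h)$. By Lemma 4, $\|u(h)-u_0\|_1\le Chd$ for small $h$. Hence
$$\sup_{t\le T-h}\|u(t+h)-u(t)\|_1+\sup_x\int_0^{T-h}|u(t+h,x)-u(t,x)|\,dt\le Chd.$$

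Divide by $h$ and let $h\to0$. Since $\partial_tu=-\mathcal Ru$, we get
$$\|\mathcal Ru(t)\|\le Cd\quad(t\le T),\qquad |\partial_tu|((0,T)\times I)\le Cd|I|.$$
By (6), $[u]_T\le C_3d$, with $C_3\ge1$ independent of $T$.

Choose $\delta_*$ with $C_3\delta_*\le\delta_0$ and $(1+C_0)C_3\delta_*\le\delta_1$. If $d\le\delta_*$, Lemma 4 continues the solution to time $T+\tau$, with $[u]_{T+\tau}\le\delta_1$. The argument above improves this bound to $C_3d$. By induction, starting from $T=\tau$, the solution is global and $[u]_T\le C_3d$ for all $T$.

Proposition 8 now applies to any two of these solutions and to their time translates. This gives (3), the Lipschitz semigroup and the bound on $\int_0^\infty|u-v|\,dt$.

Finally, let $I$ be a bounded open interval. The function $t\mapsto\|u(t)-\bar u\|_{L^1(I)}$ is integrable and Lipschitz, so it tends to zero. The function $t\mapsto|\mathcal Ru(t)|(I+[-1,1])$ is also integrable, and Lemma 4 gives
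$$|\mathcal Ru(t)|(I)\le\frac{C_0}\tau\int_{t-\tau}^t|\mathcal Ru(t')|(I+[-1,1])\,dt'\longrightarrow0.$$
By (6), $u(t)-\bar u\to0$ in $BV(I)$.

### (b) implies (a)

Take data $\bar u+\epsilon w_0$ with $w_0\in C_c^1$. By (3), the functions $(u-\bar u)/\epsilon$ are bounded in BV, uniformly Lipschitz in time, and bounded in $L^1$ by $L\|w_0\|_1$. A subsequence converges to a solution of the linearized equation. That solution is unique, by the contraction argument for (22).

By density, the evolution (9) is uniformly bounded on $L^1$. Duhamel's formula then gives, for $\operatorname{Re}\zeta'>0$ and $Y\in W^{1,1}(\mathbb R)$,
$$\operatorname{Re}\zeta'\,\|Y\|_1\le C\|Y'+\zeta'\Lambda^{-1}Y-BY\|_1. \tag{28}$$

Suppose that $Y$ is an outgoing mode of (21) with $\operatorname{Re}\zeta\ge0$. For $\beta>0$, put
$$\vartheta_i(x)=\int_0^x\bar\gamma_i,\qquad e_i=e^{-\beta|\vartheta_i|},\qquad Y_i^\beta=e_iY_i.$$
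The $i$-th component of $(Y^\beta)'+(\zeta+\beta)\Lambda^{-1}Y^\beta-BY^\beta$ is
$$2\beta\bar\gamma_ie_iY_i\,\mathbf 1_{\{\vartheta_i<0\}}+\sum_jB_{ij}(e_i-e_j)Y_j.$$
As $\beta\to0$, the first term tends to zero in $L^1$ because $Y_i$ vanishes at its incoming end. The second does so by dominated convergence. Thus (28) gives
$$(\operatorname{Re}\zeta+\beta)\|Y^\beta\|_1\to0.$$

This is impossible if $\operatorname{Re}\zeta>0$. If $\operatorname{Re}\zeta=0$, then $\big||Y|'\big|\le|B||Y|$, so $\inf|Y|>0$. Hence $\beta\|Y^\beta\|_1$ is bounded below, which is again a contradiction. ∎

## 7. Proof of Theorem 2

The hypotheses of Section 1.1 hold in a neighbourhood of the closure of the range of $\bar u$. We verify (a). Suppose there is an outgoing mode with $\operatorname{Re}\zeta\ge0$.

**Supersonic flow.** All speeds have the same sign, say positive. Then $Y(-\infty)=0$, and (21) gives $|Y|'\le|B||Y|$. Hence $Y=0$.

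**Subsonic barotropic flow.** For absolutely continuous flows, the equations are equivalent to
$$(a\rho)_t+(a\rho U)_x=0,\qquad U_t+\Big(\tfrac12U^2+\int^\rho\frac{p'(\varrho)}\varrho\,d\varrho+\psi\Big)_x=0.$$
Let $\rho,U,c$ now denote the steady values. Let $r,w$ be the density and velocity components of the mode, and put
$$m=a(Ur+\rho w),\qquad b=Uw+c^2r/\rho.$$
The mode equations are $m'=-\zeta ar$ and $b'=-\zeta w$. The acoustic energy flux $\mathcal F=\operatorname{Re}(m\bar b)$ therefore satisfies
$$\mathcal F'=-(\operatorname{Re}\zeta)\,a\Big(\frac{c^2}\rho|r|^2+2U\operatorname{Re}(r\bar w)+\rho|w|^2\Big)\le0.$$
The quadratic form is positive definite because $|U|<c$.

In the characteristic components $z_\pm=w\pm cr/\rho$,
$$\mathcal F=\frac{a\rho}{4c}\Big((c+U)^2|z_+|^2-(c-U)^2|z_-|^2\Big).$$
The outgoing conditions are $z_+(-\infty)=0$ and $z_-(+\infty)=0$. They give $\mathcal F(-\infty)\le0\le\mathcal F(+\infty)$. Since $\mathcal F$ is nonincreasing, $\mathcal F\equiv0$.

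If $\operatorname{Re}\zeta>0$, positive definiteness gives $r=w=0$. If $\operatorname{Re}\zeta=0$, then $\mathcal F\equiv0$ forces $z_-(-\infty)=0$ as well. So $Y(-\infty)=0$, and $\big||Y|'\big|\le|B||Y|$ gives $Y=0$.

**Subsonic flow for the full system.** The specific entropy satisfies $S_t+US_x=0$. Since $U\neq0$, it is constant along the steady flow. Its variation $\dot S$ is the characteristic component of the middle family, and it satisfies $\zeta\dot S+U\dot S'=0$.

Thus $|\dot S|$ is nonincreasing in the direction of the flow, and it vanishes at the incoming end. So $\dot S=0$, and the remaining equations are those of the barotropic case. ∎

## 8. Proof of Theorem 3

A small background wave can separate pulses that would otherwise cancel. A related effect of state-dependent delays was found for boundary feedback by Coron and Nguyen [CN].

**Reduction.** Put $A^\pm=(\rho\pm U)^2-1$. In each pipe, smooth solutions satisfy
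$$\partial_tA^\pm\pm\sqrt{1+A^\pm}\;\partial_xA^\pm=0.$$
The junction conditions say that $a(A^+-A^-)$ and $A^++A^-$ are continuous. They are exactly linear in these variables.

At a junction, list the incoming and outgoing values in the order (left side, right side). The outgoing pair is the incoming pair multiplied by
$$\mathsf S=\begin{pmatrix}r&1-r\\1+r&-r\end{pmatrix},\qquad r=\frac{a_{\rm left}-a_{\rm right}}{a_{\rm left}+a_{\rm right}}=\pm\frac45.$$
A positive diagonal matrix conjugates $\mathsf S$ to the orthogonal matrix with diagonal entries $r,-r$ and off-diagonal entries $3/5$. The matrix $|\mathsf S|$ of absolute values therefore has spectral radius $7/5$. Below, $\mathsf S$ is the matrix at $x=0$.

Along any smooth solution near rest, the first variations $\alpha^\pm$ of $\rho\pm U$ satisfy
$$\partial_t\alpha^\pm\pm\partial_x\big(\sqrt{1+A^\pm}\,\alpha^\pm\big)=0.$$
The flux $\sqrt{1+A^\pm}\,\alpha^\pm$ is half the variation of $A^\pm$. So the mass $\int\alpha^\pm dx$ of a pulse is conserved inside a pipe, and at a junction it splits exactly according to the scattering matrix.

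**Linear stability at rest.** Both inner pipes have round-trip time $2$. Pulses leaving $x=0$ together therefore return together. One round trip multiplies their pair of masses by $\frac45\operatorname{diag}(\pm1,\pm1)\,\mathsf S$. The $m$-th power of this matrix is $O((4/5)^m)$.

Pulses leaving $[-1,1]$ never return, and their masses are geometrically summable. By superposition, the linearized flow is uniformly bounded in $L^1$.

**Separating the pulses.** Fix $m$ and put $T=2m$. Follow a right-moving characteristic starting at $x=-1/2$. Consider those of its reflected and transmitted descendants that stay in $[-1,1]$ up to time $T$. They are indexed by $e\in\{\text{left},\text{right}\}^m$, where $e_k$ is the pipe used in the $k$-th round trip from $0$. At rest, they all end at $x=\pm1/2$.

Choose a background with initial data $\epsilon A_0^\pm$, where $A_0^\pm$ are smooth and compactly supported outside $[-1,1]$. For small $\epsilon$, the method of characteristics gives a solution on $[0,T]$ that is smooth in each pipe and depends smoothly on the data. It equals $\epsilon A_{\rm lin}+O(\epsilon^2)$, where $A_{\rm lin}$ solves the equations linearized at rest.

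Let $Z_k\in\mathbb R^2$ be the values of $A_{\rm lin}$ on the two inward legs of the $k$-th unperturbed round trip, and put $Z_0=0$. The values on its outward legs are $\mathsf SZ_{k-1}$. We can prescribe $Z_1,\dots,Z_m$ arbitrarily. Indeed, the transmission coefficients at $\pm1$ are nonzero, so we may choose successively the incoming initial values at $\pm(2k+\frac12)$.

The descendant $e$ travels the total distance $T+\frac\epsilon2\ell_e(Z)+O(\epsilon^2)$, where
$$\ell_e(Z)=\sum_{k=1}^m(\mathsf SZ_{k-1})_{e_k}+\sum_{k=1}^{m-1}(Z_k)_{e_k}+\tfrac12(Z_m)_{e_m}.$$
If $e\ne e'$, let $k$ be the last index at which they differ. The part of $\ell_e-\ell_{e'}$ involving $Z_k$ is a nonzero multiple of $(Z_k)_{e_k}-(Z_k)_{e'_k}$. So the linear functionals $\ell_e$ are pairwise distinct.

Choose $Z$ at which they take distinct values. For every sufficiently small $\epsilon>0$, the $2^m$ descendants then end at distinct points.

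**Conclusion.** Fix such an $\epsilon$, small enough that the initial total variation is less than $\delta$. Linearize about this background. As initial variation, take a nonnegative right-moving bump of unit mass near $-1/2$.

If the bump is narrow enough, its $2^m$ inner descendants have disjoint supports at time $T$. Their total absolute mass is
$$\Big(\frac45\Big)^m\,(1,1)\,|\mathsf S|^m\binom10\ \ge\ c_0\Big(\frac{28}{25}\Big)^m,$$
with $c_0>0$ independent of $m$ and $\epsilon$.

First variations are $L^1$ limits of difference quotients of smooth solutions. Near rest, $L^1$ distances in the variables $\rho\pm U$ and in the conserved variables are comparable. Taking $m$ large proves the theorem. ∎
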